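\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}[1]{\langle #1\rangle}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\textbf{Keywords:}\enspace\ignorespaces#1}

\title{Quasiperiodic and non-computable tilings\\ without self-simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quasiperiodic and non-computable tilings without self-simulation}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Durand and Romashchenko proved that a tile set can force its tilings to be both quasiperiodic and non-computable. More generally, the Turing degrees of the tilings can be made to form the upper cone of any given $\mathrm\Pi_1^0$-class. We give a short elementary proof of both results, with no fixed point argument and no macro-tiles. Each row and each column carries one label, and a single finite rule at their crossings forces the labels to describe a run of a counter machine. Quasiperiodicity is obtained from the Chinese remainder theorem.

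\keywords{Wang tiles, quasiperiodicity, Turing degrees, $p$-adic integers, counter machines}
\end{abstract}

\section{Introduction}

Finitely many local constraints can impose a very complicated structure on the whole plane. Berger~\cite{berger} found a tile set that has tilings but no periodic ones, and Hanf and Myers~\cite{hanf,myers} showed that computable tilings can be excluded as well. Some regularity is nevertheless unavoidable: a tile set that has a tiling also has a quasiperiodic one, see~\cite{durand}. Durand and Romashchenko~\cite{dr15} discovered that these two features, non-computability and quasiperiodicity, can be imposed together on \emph{all} tilings of a tile set.

We recall the definitions. A \emph{Wang tile} is a unit square with a color on each side, and a \emph{tile set} is a finite set $\tau$ of such tiles. A \emph{$\tau$-tiling} is a map $F\colon\Z^2\to\tau$ in which adjacent tiles give the same color to their common edge. It is \emph{quasiperiodic} if for each finite pattern of $F$ there is an $n$ such that all $n\times n$ squares of $F$ contain this pattern. A set $\mathcal A\subseteq\{0,1\}^\N$ is \emph{effectively closed} (a $\mathrm\Pi_1^0$-class) if it consists of the sequences that have no prefix in some computably enumerable list of words.

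Our purpose is to give a simpler proof of the main theorem of~\cite{dr15} and of its stronger form from the same paper.

\begin{theorem}\label{thm1}
Some tile set admits a tiling of the plane, and admits only tilings that are quasiperiodic and non-computable.
\end{theorem}

\begin{theorem}\label{thm2}
From an index of an effectively closed set $\mathcal A$ one can compute a tile set $\tau$ such that \textup{(i)} every $\tau$-tiling is quasiperiodic, and \textup{(ii)} a Turing degree contains a $\tau$-tiling if and only if it computes an element of $\mathcal A$.
\end{theorem}

The proof in~\cite{dr15}, presented in more detail in~\cite{dr21}, rests on the fixed point construction of~\cite{drs}. A tile set simulates itself with a growing zoom factor. Each macro-tile contains a system of wires and a universal Turing machine that inspects its own program within bounded time and space. Special slots reproduce the small patterns that may appear in the machine or on the wires. None of this machinery is needed below. From computability theory we use two textbook facts: counter machines decide all decidable sets, and some two disjoint enumerable sets have no decidable separator.

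The plan is as follows. For a prime $p$, a tile set given by one formula assigns to every row and column a \emph{rank}, the $p$-adic valuation of its coordinate. With several primes, each row and column gets a vector of ranks. We draw a run of a counter machine as a path in the space of these vectors, and label each row and column by the symbol drawn at its vector. The drawing can be verified by looking at two points at a time, and this is done where a row meets a column. A pattern that involves only finite ranks repeats periodically. The remaining task is to show that large finite ranks can imitate infinite ones.

Several ideas are borrowed. The hierarchy of ranks goes back to Robinson~\cite{robinson}, and Section~\ref{s:coord} is a variant of Levin's treatment of it by $2$-adic coordinates~\cite{levin}. The use of valuations at different primes as coordinates of a simulated diagram is due to Aanderaa and Lewis~\cite{al}; see the exposition in~\cite{jv} and the version of Greenfeld and Tao~\cite{gt}, which suggested our approach. Those works prove undecidability results, for which infinite valuations can be disregarded. The principle that whatever is allowed at infinite rank should be made to happen at finite ranks comes from the slots of~\cite{dr15}; Gangloff and Sablik~\cite{gs} implement it differently, on Robinson tilings. What appears to be new is the diagram of Section~\ref{s:machine}. It is so sparse that this principle reduces to a property of a five-line program.

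Section~\ref{s:coord} constructs the ranks, and Section~\ref{s:machine} describes the machine and its diagrams. In Section~\ref{s:tiles} we assemble the tile set and prove quasiperiodicity. Section~\ref{s:degrees} determines the Turing degrees and completes the proofs of the two theorems.

\section{Tilings with $p$-adic coordinates}\label{s:coord}

Throughout the paper $\clip{j}=\max(-4,\min(4,j))$ for $j\in\Z\cup\{\pm\infty\}$. We apply this operation to vectors coordinatewise.

\subsection{A tile set that compares ranks}

Fix a prime $p$. A $p$-adic integer $a\in\Z_p$ is a base $p$ expansion that is infinite to the left; its digits are numbered from $0$. Let $\nu(a)$ be the number of its trailing zeros, with $\nu(0)=\infty$. Let $a^{[j]}\in\Z/p^4\Z$ be the number formed by the four digits of $a$ in positions $j,\dots,j+3$. Then
\begin{equation}\label{eq:carry}
a^{[j]}-(a-1)^{[j]}=\begin{cases}1&\text{if }\nu(a)\ge j,\\ 0&\text{otherwise.}\end{cases}
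\end{equation}

An \emph{offset} is a pair $(\alpha,\beta)\in\Z_p^2$. It gives the cell $(x,y)\in\Z^2$ the coordinates $(a,b)=(\alpha+x,\beta+y)$. The column of this cell has \emph{rank} $\nu(a)$, and its row has rank $\nu(b)$. We refer to rows and columns as \emph{lines}. In each direction, the lines of rank at least $j$ are spaced $p^j$ apart, and at most one line has infinite rank.

The colors of a line are those on the edges between its consecutive cells. On a line of finite rank $j$, the \emph{standard color} of the edge that follows the cell with coordinates $(a,b)$ is
\[
\bigl(a^{[j]},\,b^{[j]}\bigr).
\]
This edge is the right side of the cell in a row, and its top side in a column. A line of finite rank is \emph{standard} if all its colors are standard. We will often use the following observation.
\begin{itemize}
\item[(P)] The set of lines of rank $j$, and their standard colors, depend only on the offset modulo $p^{j+4}$.
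\end{itemize}
If $a,b\ne0$, the four standard colors around the cell with coordinates $(a,b)$ form a tile $S(a,b)$. Let $\sigma_p$ be the finite set of all these tiles.

\begin{lemma}\label{l:tile}
Consider a tile $S(a,b)$, and let $m=\nu(a)$, $n=\nu(b)$.
\begin{itemize}
\item[\textup{(a)}] Its right color minus its left color is $(1,0)$ if $m\ge n$, and zero otherwise. Its top color minus its bottom color is $(0,1)$ if $n\ge m$, and zero otherwise.
\item[\textup{(b)}] The number $\clip{m-n}$, called the \emph{gap}, is determined by the tile. If $m\ge n$, the left and right colors suffice to determine it; if $n\ge m$, the top and bottom colors suffice.
\item[\textup{(c)}] If the gap is $0$, then $\mathrm{top}=\mathrm{right}$. If it is $1$, then $\mathrm{top}\equiv\lfloor\mathrm{right}/p\rfloor \pmod{p^3}$ in both components. The symmetric statement holds for gap $-1$.
\item[\textup{(d)}] If $m',n'\in\N$ and $\clip{m'-n'}=\clip{m-n}$, then $S(a,b)=S(a',b')$ for some $a',b'$ with $\nu(a')=m'$ and $\nu(b')=n'$.
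\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is~\eqref{eq:carry}. By (a), the left and right colors tell whether $m\ge n$. If so, $\clip{m-n}$ is the number of trailing zeros among the four digits of $a^{[n]}$. With the symmetric statement this gives (b). Part (c) is immediate from the definition.

For (d), note that the tile is determined by the sign of $m-n$ and by the digits of $a$ and $b$ in the two blocks of positions $[m,m+3]$ and $[n,n+3]$. Move these blocks so that they start at $m'$ and $n'$, and put zeros elsewhere. No conflict arises: overlapping blocks are moved by the same amount, and disjoint blocks stay disjoint and in the same order. \qed
\end{proof}

Part (b) has the following consequence for any $\sigma_p$-tiling and any offset.
\begin{itemize}
\item[(G)] Suppose that a column of rank $m$ meets a row of rank $n$, and one of them is a standard line of rank $j=\min(m,n)$. Then their common tile has gap $\clip{m-n}$.
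\end{itemize}
This includes the case where the other rank is infinite, since the coordinates $0$ and $p^{j+4}$ produce the same colors on a line of rank $j$.

\subsection{Enforcing the coordinates}

\begin{lemma}\label{l:rigid}
Let $K\ge1$. Suppose that, for some offset, all lines of rank less than $K$ in a $\sigma_p$-tiling are standard. Then there is a unique offset, congruent to the given one modulo $p^{K+3}$, for which all lines of finite rank are standard. Its digits are computable from the tiling.
\end{lemma}

\begin{proof}
Assume that all lines of rank less than $n$ are standard, where $n\ge K$. We correct the offset so that the lines of rank $n$ become standard too.

Take a column of rank $n$. The rows of rank at least $n$ cut it into segments. Inside a segment all gaps are positive by (G), so the color of the column is constant there, and so is its standard color. Each segment meets a row of rank $n-1$, in a tile of gap $1$. By Lemma~\ref{l:tile}(c), the actual and the standard color of the segment agree modulo $p^3$.

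From one segment to the next, the standard color increases by $(0,1)$. Hence the actual color changes, and by Lemma~\ref{l:tile}(a) it also increases by $(0,1)$. Thus the \emph{error}, the actual color minus the standard one, is constant along the column and divisible by $p^3$. The same holds for each row of rank $n$.

Where a row and a column of rank $n$ meet, both colors change. So the gap is $0$, and the top and right colors coincide. The standard top and right colors coincide as well, so the two lines have the same error. Therefore all lines of rank $n$ have a common error $p^3\gamma$, with $\gamma\in\{0,\dots,p-1\}^2$. Adding $p^{n+3}\gamma$ to the offset preserves all ranks up to $n$ and removes this error. By (P), the lines of smaller rank stay standard.

The successive offsets converge in $\Z_p^2$, and by (P) their limit is as required. Finally, suppose that we know such an offset modulo $p^{n+1}$. Then we can locate a row of rank $n$, and any one of its colors reveals the offset modulo $p^{n+4}$. This proves uniqueness and computability. \qed
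\end{proof}

\section{Counter machines and recurrence}\label{s:machine}

There are no tiles in this section. We construct one machine, which will serve for all effectively closed sets, and represent its runs by diagrams.

\subsection{A machine that repeats whatever it can do}

A \emph{counter machine} has counters $c_1,\dots,c_r$ with values in $\N$. It is a finite directed graph whose vertices, called \emph{instructions}, each carry one of the operations
\[
c_k:=c_k+1,\qquad c_k:=c_k-1,\qquad [c_k=0],\qquad [c_k>0].
\]
The last two are tests: they change nothing, and can be executed only when they are true. A decrement can be executed only when $c_k>0$. A \emph{run} is an \emph{infinite} walk $e_0,e_1,\dots$ in the graph, together with vectors of counter values $c(0),c(1),\dots$, such that $e_t$ can be executed on $c(t)$ and turns it into $c(t+1)$. Conditional jumps, free choices and dead ends are all expressed by the edges of the graph.

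We use the classical fact~\cite{minsky} that every decidable set $D\subseteq\N$ is decided by a deterministic counter program. Started with $q$ in one counter and zero in its auxiliary counters, the program reaches one of two exits according to whether $q\in D$, with all counters restored.

Fix a standard numbering $\mathcal A_4,\mathcal A_5,\dots$ of the effectively closed sets, where the $i$-th algorithm lists the prefixes forbidden in $\mathcal A_i$. (We start from $4$ only to avoid small numbers below.) For a binary sequence $X=x_0x_1\dots$ put
\[
X^*=x_0\,01\,x_1\,01\,x_2\,01\dots
\]
Let $D$ consist of the numbers with binary expansion $1^i0\omega$, where $i\ge4$ and the word $\omega$ is a prefix of some $X^*$ such that the $i$-th algorithm lists no prefix of $X$ in its first $|\omega|$ steps. This set is decidable. An infinite sequence has the form $X^*$ with $X\in\mathcal A_i$ if and only if $1^i0\omega$ represents an element of $D$ for every prefix $\omega$ of the sequence.

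Our machine has counters $q$ and $z$, and the auxiliary counters needed to decide $D$. Here is its program; constants are added and subtracted one unit at a time.
\begin{enumerate}
\item Add $1$ to $q$. Decide whether $q\in D$, and keep the answer in the finite control.
\item Subtract $8$ from $z$. If $z>0$, forget the answer and go to line 1.
\item If the answer was ``no'', stop (a dead end).
\item Choose a bit $\varepsilon$ freely, and add $8\varepsilon$ to $z$.
\item While $q>0$, add $16$ to $z$ and subtract $1$ from $q$. When $q=0$, go to line 1.
\end{enumerate}
Let $N_i\ge30$ be the number with binary expansion $1^i0$. An \emph{$i$-run} is a run that starts at the first instruction of line~1, with $z=8N_i$ and all other counters zero. A run is \emph{legal} if it is an $i$-run for some $i$. The \emph{view} of a run at time $t$ is the tuple
\[
\bigl(e_t,\ e_{t+1},\ \min(c_1(t),8),\ \dots,\ \min(c_r(t),8)\bigr).
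\]

\begin{lemma}\label{l:machine}
\begin{itemize}
\item[\textup{(a)}] The $i$-runs correspond one-to-one to the elements of $\mathcal A_i$, and this correspondence preserves Turing degrees.
\item[\textup{(b)}] At every moment of a legal run, some counter is at least $8$.
\item[\textup{(c)}] A view that occurs in some legal run occurs infinitely often in every legal run.
\end{itemize}
\end{lemma}

\begin{proof}
A legal run splits into \emph{rounds}. A round with parameter $N$ starts at line~1 with $q=0$ and $z=8N$. It examines the numbers $1,\dots,N$ in turn, gets past line~3 exactly when $N\in D$, and is followed by a round with parameter $2N+\varepsilon$. So the chosen bits are appended to the binary expansion of the parameter. The machine works forever exactly when these bits form a sequence $X^*$ with $X\in\mathcal A_i$. This proves (a). It also shows that in every legal run the parameter tends to infinity, and both values of $\varepsilon$ are chosen infinitely often.

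Cut a round in two at the end of its last execution of line~1. In the first part $z\ge8$. Hence the views of this part form an initial segment of one fixed infinite sequence, the one obtained by running lines 1 and 2 with $z=\infty$. The length of the segment tends to infinity with $N$.

The second part starts with the answer ``yes'', $q=N\ge30$, $z=8$, and zero in the auxiliary counters. Until the end of the first pass through the loop of line~5 we have $q\ge8$, so these views depend only on $\varepsilon$. From then on $z\ge8$. The views of each later pass, and of the exit from the loop, depend only on the value of $\min(q,9)$ at its start, and all the values $9,8,\dots,0$ occur. So the set of views of the second part depends only on $\varepsilon$.

We have checked (b) along the way. Moreover, every view of a round occurs in each round with the same $\varepsilon$ and a large enough parameter, which gives (c). \qed
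\end{proof}

\subsection{Drawing a run as a path}

We draw a legal run in $\N^{r+1}$, with coordinates numbered $0,\dots,r$. Distances are taken in the maximum norm, and $\one=(1,\dots,1)$. The counters will be the differences between consecutive coordinates.

To each instruction $e$ we assign a step $\Delta(e)\in\{2,3\}^{r+1}$. For an increment of $c_k$ the step is $(2,\dots,2,3,\dots,3)$, and for a decrement of $c_k$ it is $(3,\dots,3,2,\dots,2)$; in both cases the second group of entries begins at coordinate $k$. For a test the step is $2\cdot\one$. The \emph{path} of the run is the sequence of points $w(t)$ given by
\[
w_0(0)=0,\qquad w_k(t)-w_{k-1}(t)=c_k(t),\qquad w(t+1)=w(t)+\Delta(e_t).
\]
The \emph{diagonal} is the set of points $h\cdot\one$ with $h\in\N$. By Lemma~\ref{l:machine}(b) we have $w_r(t)-w_0(t)\ge8$, so the path stays at distance at least $4$ from the diagonal.

The \emph{diagram} $T$ of the run assigns a \emph{label} to each point of $\N^{r+1}$: the instruction $e_t$ to $w(t)$, the symbol $*$ to each point of the diagonal, and a \emph{blank} to all other points. The \emph{type} of a pair of points $(u,v)$ in $T$ is the triple
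\[
\bigl(T(u),\ T(v),\ \clip{u-v}\bigr).
\]
Let $R$ be the set of all types that occur in diagrams of legal runs. It is finite and does not depend on $i$. It is also symmetric: if $(s,s',\delta)\in R$, then $(s',s,-\delta)\in R$.

\begin{lemma}\label{l:types}
Let $T$ be the diagram of a legal run. Every type in $R$ occurs in $T$ arbitrarily far away, that is, at pairs of points whose coordinates all exceed any given bound.
\end{lemma}

\begin{proof}
Let $(s,s',\delta)$ be the type of a pair $(u,v)$ in the diagram of some legal run, with instructions $e_t$ and path $w(t)$. If both labels are blank, translate the pair far into the region where coordinate $0$ exceeds coordinate $r$; this region is blank in $T$. So by symmetry we may assume that $s$ is not blank. By Lemma~\ref{l:machine}(c), each of the labels $s,s'$ occurs arbitrarily far away in $T$.

\smallskip\noindent
\emph{Case 1: $u$ and $v$ are at distance at most $3$.} If $u$ is on the diagonal, translate the pair along the diagonal; in no diagram does the path come this close to it. If $u=w(t)$, the only other non-blank points within distance $3$ of $u$ are $u+\Delta(e_t)$ and, when $t>0$, $u-\Delta(e_{t-1})$. If $v_0\ge u_0$, both labels are therefore determined by $\delta$ and $(e_t,e_{t+1})$. If $v_0<u_0$, then $t>0$, and they are determined by $\delta$ and $(e_{t-1},e_t)$. By Lemma~\ref{l:machine}(c), the same two consecutive instructions occur arbitrarily late in the run of $T$.

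\smallskip
In the remaining cases $|\delta_k|=4$ for some $k$.

\smallskip\noindent
\emph{Case 2: $v$ is blank.} Take a far point $u'$ with $T(u')=s$. Move the point $u'-\delta$ away from $u'$ by $0$, $1$ or $2$ along the $k$-th axis. Each of the three resulting points $v'$ satisfies $\clip{u'-v'}=\delta$. The path and the diagonal increase strictly in every coordinate, so each contains at most one of these points. Hence one of the three is blank.

\smallskip\noindent
\emph{Case 3: both points are on the diagonal, or both are on the path.} Then $\delta=\pm4\cdot\one$. (Two such points on the path are at least two steps apart.) Take far points of $T$ with labels $s$ and $s'$, in the right order and at least four steps apart.

\smallskip\noindent
\emph{Case 4: one point is on the path and the other on the diagonal,} say $u=w(t)$ and $v=h\cdot\one$. Let $u_j$ be a coordinate of $u$ nearest to $h$. By moving $h$ towards $u_j$ we can arrange that $|u_j-h|\le4$ without changing $\delta$. Take a late point $u'$ on the path of $T$ with the same view as $u$, and define $h'$ by $u'_j-h'=u_j-h$. Up to sign, each difference $u_l-u_j$ is a sum of counters. So either it equals $u'_l-u'_j$, or both differences have the same sign and absolute value at least $8$. In either event $\clip{u'_l-h'}=\clip{u_l-h}$. Thus $(u',h'\cdot\one)$ has the required type. \qed
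\end{proof}

\section{A tile set with only quasiperiodic tilings}\label{s:tiles}

\subsection{The tile set and its tilings}

Fix $\mathcal A=\mathcal A_i$. Let $e_0$ and $w(0)$ be the initial instruction and the initial point prescribed for $i$-runs. Take distinct primes $p_0,\dots,p_r$ and an integer $K$ greater than all coordinates of $w(0)$, and put $M=(p_0\cdots p_r)^{K+3}$. A tile of $\tau$ is a superposition of the following components.
\begin{itemize}
\item A \emph{clock}, which is a pair of residues modulo $M$. Its colors make it increase by $(1,0)$ with each step to the right and by $(0,1)$ with each step upwards.
\item For each $k=0,\dots,r$, a tile of $\sigma_{p_k}$, forming \emph{layer} $k$. Let $\delta$ be the vector of the gaps of these tiles.
\item A label $s$ written on the top and bottom sides, and a label $s'$ written on the left and right sides. Thus each line of a tiling carries one label.
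\end{itemize}
We regard the clock as giving the coordinates of the cell in layer $k$ modulo $p_k^{K+3}$. By (P), it shows whether the row or the column of the cell has rank less than $K$ in this layer, and if so it gives the rank and the standard colors. The set $\tau$ consists of the superpositions that satisfy three rules.
\begin{itemize}
\item[(T1)] In each layer, a line whose rank according to the clock is less than $K$ has the standard colors.
\item[(T2)] $(s,s',\delta)\in R$.
\item[(T3)] If, according to the clock, the ranks of the column form the zero vector, then $s=*$. If they form the vector $w(0)$, then $s=e_0$.
\end{itemize}
The machine and the set $R$ are fixed finite objects, so $\tau$ is computable from $i$.

Consider a $\tau$-tiling. By (T1) and Lemma~\ref{l:rigid}, each layer has a unique offset that agrees with the clock and makes all lines of finite rank standard. The \emph{profile} of a line is the vector of its ranks in the $r+1$ layers. We call it \emph{finite} if all its entries are finite, \emph{infinite} if all are infinite, and \emph{mixed} otherwise. By the Chinese remainder theorem, every point of $\N^{r+1}$ is the profile of some row and of some column. From (G), (T2) and the symmetry of $R$ we get the following crossing rule.
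\begin{itemize}
\item[(C)] If two perpendicular lines have labels $s,s'$ and profiles $u,v$, and at least one of the profiles is finite, then $(s,s',\clip{u-v})\in R$.
\end{itemize}

\begin{lemma}\label{l:labels}
For every $\tau$-tiling there is an $i$-run, with diagram $T$, such that each line of finite profile $u$ has label $T(u)$, and each line of mixed profile is blank.
\end{lemma}

\begin{proof}
A type with $\delta=0$ has two equal labels. So by (C) all lines of a given finite profile $u$ have a common label $L(u)$, and all types that occur in $L$ belong to $R$. Each of the next three statements only excludes certain types. They hold in every diagram, and hence in $L$.
\begin{itemize}
\item If $L(u)=*$, then $L(u+\one)=*$.
\item If $L(u)$ is an instruction $e$, then $L(u+\Delta(e))$ is a successor of $e$ in the graph.
\item Let $L(u)$ be an instruction $e$, let $L(v)=*$, and let $u_{k-1}=v_{k-1}$. If $e$ requires $c_k=0$, then $u_k=v_k$. If $e$ requires $c_k>0$, then $u_k>v_k$.
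\end{itemize}
Start from (T3). The first statement puts $*$ on the whole diagonal. The second yields a walk $e_0,e_1,\dots$ with $L(w(t))=e_t$, where $w(t+1)=w(t)+\Delta(e_t)$. The third, applied to $u=w(t)$ and $v=w_{k-1}(t)\cdot\one$, shows that $e_t$ can be executed on the counter values $c_k(t)=w_k(t)-w_{k-1}(t)$. So we have an $i$-run, and its diagram $T$ agrees with $L$ on the path and on the diagonal.

Now take a non-blank line whose profile $v$ has a finite entry $v_k$. It remains to show that $v$ lies on the diagonal or on the path. We apply (C) to this line.

Suppose that its label is $*$. In a type $(*,*,\delta)$ all entries of $\delta$ are equal, so comparison with the point $v_k\cdot\one$ gives $v=v_k\cdot\one$.

Suppose that its label is an instruction. In a type with two instructions, either $\delta=0$, or all entries of $\delta$ are at least $2$, or all are at most $-2$. If $v$ is not on the path, then for each $t$ we have $v\ge w(t)+2\cdot\one$ or $v\le w(t)-2\cdot\one$ coordinatewise. The first inequality holds for $t=0$, because $w_0(0)=0$. It fails for large $t$, because $v_k$ is finite. So $w_k(t)+2\le v_k\le w_k(t+1)-2$ for some $t$. This is impossible, since the entries of a step are at most $3$. \qed
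\end{proof}

Suppose that we are given the diagram $T$ of an $i$-run and an arbitrary offset for each layer. At a cell whose column and row have finite profiles $u$ and $v$, these data define a \emph{standard tile}: its clock agrees with the offsets, all its layers have the standard colors, and its labels are $T(u)$ and $T(v)$. This tile satisfies (T1)--(T3). By Lemmas~\ref{l:rigid} and~\ref{l:labels}, every $\tau$-tiling has the standard tile, for its own diagram and offsets, at every such cell.

\subsection{Proof of quasiperiodicity}

\begin{proposition}\label{p:qp}
Every finite pattern of a $\tau$-tiling occurs in this tiling at all positions of some coset of $Q\Z^2$, for some $Q\ge1$. In particular, all $\tau$-tilings are quasiperiodic.
\end{proposition}

\begin{proof}
Let $F$ be a $\tau$-tiling with diagram $T$. It suffices to treat the pattern of $F$ on a square $W=[-\ell,\ell]^2$. We first find new offsets for which all lines meeting $W$ have finite profiles, and for which the standard tiles on $W$ reproduce this pattern.

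\smallskip\noindent
\emph{Choosing the new offsets.} Let $h$ be an upper bound for the finite ranks, in all layers, of the lines meeting $W$. Only finitely many non-blank points of $T$ have a coordinate that is at most $h$. Choose $n$ greater than all coordinates of these points, and such that $n\ge h+4$, $n\ge K+3$ and $2^n>2\ell$.

For each $k$, choose a cell $(x_k,y_k)$ with $|x_k|,|y_k|\le p_k^n/2$ whose column and row have rank at least $n$ in layer $k$. Let $\theta_k$ be the tile of layer $k$ in this cell, and let $\delta_k$ be its gap. Every cell of $W$ is at distance less than $p_k^n$ from $(x_k,y_k)$. So a line that meets $W$ and has infinite rank in layer $k$ must be the column $x_k$ or the row $y_k$.

Next, choose points $u,v$ with all coordinates at least $n$ such that
\begin{itemize}
\item $\clip{u-v}=\delta$, where $\delta=(\delta_0,\dots,\delta_r)$;
\item if a column of infinite profile meets $W$, its label is $T(u)$;
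\item if a row of infinite profile meets $W$, its label is $T(v)$.
\end{itemize}
This is possible. If both such lines exist, their common cell is $(x_k,y_k)$ for every $k$; then (T2) at this cell and Lemma~\ref{l:types} provide $u$ and $v$. Otherwise at most one label is prescribed. By (T2) and Lemma~\ref{l:types} we can choose the corresponding point with all coordinates at least $n+4$, and define the other point by $u-v=\delta$.

By Lemma~\ref{l:tile}(d), we can write $\theta_k=S(a_k,b_k)$ with $\nu(a_k)=u_k$ and $\nu(b_k)=v_k$. Take $(a_k-x_k,\,b_k-y_k)$ as the new offset of layer $k$. It is congruent to the old one modulo $p_k^n$.

\smallskip\noindent
\emph{The pattern is unchanged.} The clock is the same, since $n\ge K+3$. In layer $k$, the lines of finite rank that meet $W$ keep their ranks and colors by (P). The column $x_k$ gets rank $u_k$. Both in $F$ and in the new standard coloring it contains $\theta_k$ at height $y_k$. In both, its color does not change across the rows $y$ with $0<|y-y_k|<p_k^n$, because these rows have rank less than $n$; here we use (G) and Lemma~\ref{l:tile}(a). So its colors in $W$ are unchanged. The same applies to the row $y_k$, which gets rank $v_k$.

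It remains to compare the labels of the lines meeting $W$. A finite profile does not change. An infinite profile becomes $u$ or $v$, and these points were chosen to have the right labels. A mixed profile becomes a point with one coordinate at most $h$ and another at least $n$. This point is blank in $T$ by the choice of $n$, and the line is blank in $F$ by Lemma~\ref{l:labels}.

\smallskip\noindent
\emph{The pattern repeats.} Choose $n'$ that exceeds all coordinates of $u$ and $v$ by at least $4$, and put $Q=(p_0\cdots p_r)^{n'}$. Consider the vectors $\xi\in\Z^2$ such that, in every layer $k$, the old offset plus $\xi$ is congruent to the new offset modulo $p_k^{n'}$. By the Chinese remainder theorem they form a coset of $Q\Z^2$. For each such $\xi$, property (P) shows that the lines of $F$ meeting $W+\xi$ have the finite profiles and the colors that the new offsets give to the corresponding lines meeting $W$. The clocks agree as well. So $F$ has the same standard tiles on $W+\xi$, and the pattern occurs there. \qed
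\end{proof}

\section{From runs to Turing degrees}\label{s:degrees}

\noindent\emph{Proof of Theorem~\ref{thm2}.}
Let $\tau$ be the tile set constructed above for $\mathcal A=\mathcal A_i$. Part (i) is Proposition~\ref{p:qp}.

Let $F$ be a $\tau$-tiling. By Lemma~\ref{l:rigid}, $F$ computes the offsets of its layers. Given $u\in\N^{r+1}$, we can therefore find a column of profile $u$ and read its label $T(u)$. Following the path from $w(0)$, we compute the $i$-run of Lemma~\ref{l:labels}. By Lemma~\ref{l:machine}(a), $F$ computes an element of $\mathcal A$.

Conversely, suppose that a binary sequence $Y$ computes some $X\in\mathcal A$. Then $Y$ computes the corresponding $i$-run. It also computes the diagram $T$ of this run, since the path increases in every coordinate. In every layer, let both components of the offset have the digit sequence $Y^*$. This sequence is not eventually constant, so it does not represent an ordinary integer. Hence all lines have finite profiles, and these profiles are computable from $Y$. The standard tiles form a $\tau$-tiling $F\le_T Y$. By Lemma~\ref{l:rigid}, $F$ computes its offsets and hence $Y$. So the degree of $Y$ contains a $\tau$-tiling. \qed

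\medskip
\noindent\emph{Proof of Theorem~\ref{thm1}.}
Take two disjoint enumerable sets that have no decidable separator. The characteristic sequences of their separators form a nonempty effectively closed set with no computable element. Apply Theorem~\ref{thm2} to this set. \qed

\medskip
\noindent\emph{Remark.} The last step in the proof of Proposition~\ref{p:qp} finds the pattern in every tiling that has the same diagram as $F$. For $\mathcal A=\{000\dots\}$ there is only one diagram, so all $\tau$-tilings contain the same finite patterns. None of them has a nonzero period, because the offsets of a tiling are unique. We thus also recover the existence of a minimal aperiodic tile set, which is due to Ballier and Ollinger~\cite{ballier} and is the remaining theorem proved in~\cite{dr15}.

\begin{thebibliography}{99}

\bibitem{al} Aanderaa, S.O., Lewis, H.R.: Linear sampling and the $\forall\exists\forall$ case of the decision problem. J. Symbolic Logic 39, 519--548 (1974)

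\bibitem{ballier} Ballier, A.: Propri\'et\'es structurelles, combinatoires et logiques des pavages. PhD thesis, Universit\'e d'Aix-Marseille I (2009)

\bibitem{berger} Berger, R.: The undecidability of the domino problem. Mem. Amer. Math. Soc. 66 (1966)

\bibitem{durand} Durand, B.: Tilings and quasiperiodicity. Theoret. Comput. Sci. 221, 61--75 (1999)

\bibitem{dr15} Durand, B., Romashchenko, A.: Quasiperiodicity and non-computability in tilings. In: MFCS 2015. arXiv:1504.06130

\bibitem{dr21} Durand, B., Romashchenko, A.: The expressiveness of quasiperiodic and minimal shifts of finite type. Ergodic Theory Dynam. Systems 41 (2021). arXiv:1802.01461

\bibitem{drs} Durand, B., Romashchenko, A., Shen, A.: Fixed-point tile sets and their applications. J. Comput. System Sci. 78, 731--764 (2012)

\bibitem{gs} Gangloff, S., Sablik, M.: A characterization of entropy dimensions of minimal tridimensional subshifts of finite type. arXiv:1712.03182

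\bibitem{gt} Greenfeld, R., Tao, T.: Undecidability of translational monotilings. arXiv:2309.09504

\bibitem{hanf} Hanf, W.: Nonrecursive tilings of the plane. I. J. Symbolic Logic 39, 283--285 (1974)

\bibitem{jv} Jeandel, E., Vanier, P.: The undecidability of the domino problem. In: Substitution and Tiling Dynamics. Lecture Notes in Math. 2273. Springer (2020)

\bibitem{levin} Levin, L.A.: Aperiodic tilings: breaking translational symmetry. Comput. J. 48 (2005). arXiv:cs/0409024

\bibitem{minsky} Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{myers} Myers, D.: Nonrecursive tilings of the plane. II. J. Symbolic Logic 39, 286--294 (1974)

\bibitem{robinson} Robinson, R.M.: Undecidability and nonperiodicity for tilings of the plane. Invent. Math. 12, 177--209 (1971)

\end{thebibliography}

\end{document}
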